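\documentclass[reqno,12pt]{amsart}

\usepackage{a4wide}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{color}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{{\mathrm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[A short proof of the dimension estimate for extension domains]
{A short proof of the dimension estimate for the\\ boundary of planar Sobolev extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the dimension bound of
Lu\v{c}i\'c, Rajala and Takanen for the boundary of a bounded
simply-connected planar $W^{1,p}$-extension domain. The proof compares the
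areas of two neighbourhoods of the boundary and gives an explicit constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact planar set has dimension less than two if its $r$-neighbourhood
loses a fixed fraction of its area each time $r$ is halved. The loss in
dimension is then at least proportional to that fraction. The usual source
of such a loss is porosity, that is, the presence of holes near every point
of the set. Holes of relative size $\varepsilon$ at all scales give the bound
$2-c\varepsilon^2$, see Martio and Vuorinen \cite{MV1987}. Koskela and Rohde
\cite{KR1997} treated sets that have holes only at a proportion of the
scales. Nieminen \cite{N2006} generalized their work to \emph{weakly mean
porous} sets. By his theorem, about $1/\varepsilon$ holes of relative size
$\varepsilon$ at most of the scales give the bound $2-c\varepsilon$.

Weak mean porosity was used by Lu\v{c}i\'c, Rajala and Takanen \cite{LRT} to
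estimate the dimension of the boundary of a Sobolev extension domain. The
purpose of this note is to obtain their estimate directly from the loss of
area.
\medskip

A domain $\Omega\subset\R^2$ is a $W^{1,p}$-extension domain if the functions
in $W^{1,p}(\Omega)$ extend to functions in $W^{1,p}(\R^2)$ with at most a
bounded increase of the norm. Let $1<p<2$. Koskela, Rajala and Zhang
\cite{KRZ} proved that a bounded simply-connected $\Omega$ has this property
exactly when it satisfies, for some constant $C$, the following \emph{curve
condition}: any $z_1,z_2\in\R^2\setminus\Omega$ are the endpoints of a
rectifiable curve $\gamma\subset\R^2\setminus\Omega$ with
\begin{equation}\label{eq:curve}
 \int_\gamma \dist(z,\partial\Omega)^{1-p}\,\dd s(z)\le C\|z_1-z_2\|^{2-p}.
\end{equation}
The main result of \cite{LRT}, Theorem 1.1 there, states that
\eqref{eq:curve} implies $\dim_{\mathcal H}(\partial\Omega)\le 2-M/C$ with a
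universal constant $M>0$. We prove it with $M=1/800$, and for the upper
Minkowski dimension $\overline{\dim}_{\mathcal M}$ as well as for the
Hausdorff dimension $\dim_{\mathcal H}$.

\begin{theorem}\label{thm:main}
Let $1<p<2$, and suppose that the bounded simply-connected domain
$\Omega\subset\R^2$ satisfies the curve condition \eqref{eq:curve} with the
constant $C$. Then
\[
 \dim_{\mathcal H}(\partial\Omega)\le
 \overline{\dim}_{\mathcal M}(\partial\Omega)\le 2-\frac{1}{800\,C}.
\]
\end{theorem}

The snowflake domains of \cite[Section 4]{LRT} show that, for each fixed $p$,
the order $1/C$ is optimal. Later work includes an estimate for the two-sided
points of the boundary \cite{T2023}, and an extension domain in $\R^3$ that is
homeomorphic to a ball and has a three-dimensional boundary \cite{GRT}. We
are not aware of a proof of the bound $2-M/C$ other than the original one.

That proof decomposes $\R^2\setminus\partial\Omega$ into Whitney squares, and
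each of these into its own Whitney squares. It then takes a curve minimizing
the integral in \eqref{eq:curve}, bounds its length in each Whitney square,
and counts squares in three separate cases. This yields weak mean porosity,
and the dimension bound is imported from Nieminen's theorem.

Our proof, given in Section \ref{sec:area}, needs no decomposition, no
minimizing curve, no case distinction and no theorem on porous sets. Instead
of looking for holes, we measure the layer
\[
 L_r=\{z\in\R^2\,:\,r\le\dist(z,\partial\Omega)<2r\}.
\]
Polar coordinates show that if $L_r$ has small area near a boundary point,
then most circles centred at nearby boundary points stay within distance $2r$
of $\partial\Omega$. Such circles trap the curves given by \eqref{eq:curve},
and the trapped curves form a loop that disconnects $\Omega$. Hence $L_r$ has
large area near every boundary point. Since the same set $L_r$ serves all
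these points, one application of Fubini's theorem gives the loss of area.

Several ideas are taken from earlier work. The use of circles, the loop
through a chain of boundary points, and the bound for the length of a curve
near $\partial\Omega$ all come from the proof of \cite[Theorem 3.2]{LRT}.
Estimating dimension through the volume of neighbourhoods is classical,
compare \cite{MV1987,KR1997}. Our contribution is the area estimate for $L_r$
in Lemma \ref{lma:layer}, which replaces the rest of the argument. In Section
\ref{sec:porosity}, which is not needed for Theorem \ref{thm:main}, we check
that this lemma also implies the weak mean porosity established in
\cite[Theorem 3.2]{LRT}.

\section{Preliminaries}\label{sec:preli}

We write $B(y,t)$ for the open disc with centre $y$ and radius $t$, and
$S(y,t)$ for its boundary circle. The area of a set $A$ is $|A|$, and
$\mathcal H^1$ is the one-dimensional Hausdorff measure, in the plane or on
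the line. We will use the fact that $1$-Lipschitz maps do not increase
$\mathcal H^1$.

From now on, $\Omega$, $p$ and $C$ are as in Theorem \ref{thm:main}, and
\[
 \delta(z)\coloneqq\dist(z,\partial\Omega),\qquad
 N_r\coloneqq\{z\in\R^2\,:\,\delta(z)<r\},\qquad
 L_r\coloneqq N_{2r}\setminus N_r.
\]
Necessarily $C\ge1$. Indeed, if $z_1\in\partial\Omega$ in \eqref{eq:curve},
then $\delta\le\|z_1-z_2\|$ on the initial part of $\gamma$ of length
$\|z_1-z_2\|$, so the integral is at least $\|z_1-z_2\|^{2-p}$. Moreover,
\begin{equation}\label{eq:circles}
 S(y,t)\cap\partial\Omega\ne\emptyset
 \qquad\text{if } y\in\partial\Omega\text{ and }0<t<\tfrac12\diam(\Omega).
\end{equation}
To see this, note that $\Omega$ and $\R^2\setminus\Omega$ are connected, the
latter by the curve condition, and that each has points inside and outside
the circle. The circle therefore meets both sets, and so it meets
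$\partial\Omega$.

Finally, we recall that for any constants $K>0$ and $\theta\in(0,1)$,
\begin{equation}\label{eq:dimension}
 |N_r|\le Kr^\theta\text{ for all small }r
 \quad\Longrightarrow\quad
 \dim_{\mathcal H}(\partial\Omega)\le
 \overline{\dim}_{\mathcal M}(\partial\Omega)\le2-\theta.
\end{equation}
The reason is that a maximal $2r$-separated subset of $\partial\Omega$ has at
most $|N_r|/(\pi r^2)$ points, and the discs of radius $2r$ around these
points cover $\partial\Omega$.

\section{Area of the neighbourhoods of the boundary}\label{sec:area}

Theorem \ref{thm:main} will follow by iterating the next inequality.

\begin{theorem}\label{thm:decay}
If $0<r<\diam(\Omega)/(80C)$, then
\[
 |N_{2r}|\ge\Big(1+\frac1{800\,C}\Big)|N_r|.
\]
\end{theorem}

We obtain it by integrating a local estimate.

\begin{lemma}\label{lma:layer}
Let $x\in\partial\Omega$ and $0<10Cr\le R<\diam(\Omega)/8$. Then
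\[
 |L_r\cap B(x,4R)|\ge rR.
\]
\end{lemma}

\begin{proof}
Write $B\coloneqq B(x,4R)$ and suppose, to the contrary, that
$|L_r\cap B|<rR$.
\medskip

{\color{blue}\textsc{Step 1:}} \emph{Most circles lie in $N_{2r}$.}
For $y\in\partial\Omega$, let
\[
 T(y)\coloneqq\{t>0\,:\,S(y,t)\subset B\text{ and }S(y,t)\not\subset N_{2r}\}.
\]
If $t\in T(y)$, then $S(y,t)$ contains a point where $\delta\ge2r$ and, by
\eqref{eq:circles}, a point where $\delta=0$. As $\delta$ is $1$-Lipschitz,
each of the two arcs between these points has length at least $r$ in $L_r$.
Polar coordinates centred at $y$ give
$2r\,\mathcal H^1(T(y))\le|L_r\cap B|<rR$. Thus
\begin{equation}\label{eq:few}
 \mathcal H^1(T(y))<R/2\qquad\text{for every }y\in\partial\Omega.
\end{equation}

{\color{blue}\textsc{Step 2:}} \emph{If $w,w'\in\partial\Omega$ satisfy
$\|w-x\|\le3R$ and $\|w-w'\|\le5r$, then they are joined by a curve in
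$B(w,R)\setminus\Omega$.}
Let $\gamma\subset\R^2\setminus\Omega$ be any curve from $w$ to $w'$
satisfying \eqref{eq:curve}. Since $\delta<5r$ on $N_{2r}$,
\[
 \mathcal H^1(\gamma\cap N_{2r})
 \le(5r)^{p-1}\int_\gamma\delta^{1-p}\,\dd s
 \le(5r)^{p-1}C(5r)^{2-p}=5Cr\le R/2.
\]
The map $z\mapsto\|z-w\|$ is $1$-Lipschitz, so the radii $t$ for which
$S(w,t)$ meets $\gamma\cap N_{2r}$ form a set of measure at most $R/2$. By
\eqref{eq:few}, some $t\in(0,R)$ belongs neither to this set nor to $T(w)$.
The circle $S(w,t)$ lies in $B$, hence in $N_{2r}$, and it misses
$\gamma\cap N_{2r}$. It therefore misses $\gamma$, which means that
$\gamma\subset B(w,t)$.
\medskip

{\color{blue}\textsc{Step 3:}} \emph{A loop that disconnects $\Omega$.}
By \eqref{eq:few} there is $t\in(2R,5R/2)$ with $S(x,t)\subset N_{2r}$. Cut
this circle, counterclockwise, into arcs $I_1,\dots,I_n$ of length at most
$r$. Choose $w_i\in\partial\Omega$ within distance $2r$ of the initial point
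of $I_i$, and put $w_{n+1}\coloneqq w_1$. Since $r\le R/10$, we have
\[
 \|w_i-w_{i+1}\|\le5r,\qquad \tfrac32R\le\|w_i-x\|\le3R,\qquad
 I_i\subset B(w_i,R).
\]
Step 2 provides curves $\gamma_i\subset B(w_i,R)\setminus\Omega$ from $w_i$
to $w_{i+1}$. Together they form a loop $\sigma\subset\R^2\setminus\Omega$.
Both $\gamma_i$ and $I_i$ lie in the disc $B(w_i,R)$, which is contained in
the annulus $B\setminus B(x,R/2)$. Linear interpolation between each
$\gamma_i$ and $I_i$ is thus a homotopy of loops from $\sigma$ to $S(x,t)$
within this annulus. Consequently, $\sigma$ has winding number $1$ around the
points of $B(x,R/2)$, and $0$ around the points of $\R^2\setminus B$.

The domain $\Omega$ meets both of these sets, because $x\in\partial\Omega$
and $\diam(\Omega)>8R$. But $\Omega$ is connected and disjoint from $\sigma$,
so the winding number is constant on $\Omega$. This is a contradiction.
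\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $R\coloneqq10Cr$. For each $z\in N_r$, the disc $B(z,5R)$ contains a disc
$B(x,4R)$ with $x\in\partial\Omega$. By Lemma \ref{lma:layer} and Fubini's
theorem,
\[
 rR\,|N_r|\le\int_{\R^2}|L_r\cap B(z,5R)|\,\dd z=25\pi R^2|L_r|.
\]
Hence $|N_r|\le250\pi C|L_r|\le800\,C\,(|N_{2r}|-|N_r|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta\coloneqq1/(800C)$ and $r_0\coloneqq\diam(\Omega)/(80C)$. Since
$2^\theta\le1+\theta$, Theorem \ref{thm:decay} gives
$r^{-\theta}|N_r|\le(2r)^{-\theta}|N_{2r}|$ for $0<r<r_0$. Doubling such an
$r$ until it reaches $[r_0,2r_0)$, we find that
$r^{-\theta}|N_r|\le r_0^{-\theta}|N_{2r_0}|<\infty$. The claim follows from
\eqref{eq:dimension}.
\end{proof}

\section{Weak mean porosity of the boundary}\label{sec:porosity}

We finish by deducing \cite[Theorem 3.2]{LRT} from Lemma \ref{lma:layer}.
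Given functions $\alpha$ and $\lambda$, a compact set $E\subset\R^2$ is
\emph{weakly mean porous with parameters $(\alpha,\lambda)$} \cite{N2006} if
there are an integer $j_0$ and a family $\mathcal D$ of pairwise disjoint
open squares in $\R^2\setminus E$ with the following property. For all
$x\in E$ and $j\ge j_0$, and for more than half of the indices
$k\in\{1,\dots,j\}$, the annulus
\[
 A_k(x)\coloneqq B(x,2^{-k})\setminus B(x,2^{-k-1})
\]
contains at least $\lambda(k)$ squares of $\mathcal D$ of side-length at
least $\alpha(2^{-k})$.

\begin{theorem}\label{thm:porosity}
Under the assumptions of Theorem \ref{thm:main}, the set $\partial\Omega$ is
weakly mean porous with $\lambda(k)=160\,C$ and $\alpha(t)=t/(5120\,C)$.
\end{theorem}

\begin{proof}
For $r\in\{4^m\,:\,m\in\Z\}$, let $\mathcal D_r$ consist of the open dyadic
squares of side-length $r/4$ that meet $L_r$. These squares have diameter
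less than $2r/5$, so $3r/5<\delta<12r/5$ on each of them. For different $r$
these ranges are disjoint. Thus the squares in
$\mathcal D\coloneqq\bigcup_r\mathcal D_r$ are pairwise disjoint and do not
meet $\partial\Omega$.

It is enough to find the required squares in $A_k(x)$ whenever
$x\in\partial\Omega$ and $2^{-k}<\diam(\Omega)/2$. Put $R\coloneqq2^{-k-5}$,
and let $r$ be the power of $4$ with $R/(40C)<r\le R/(10C)$. By
\eqref{eq:circles} there is a point $y\in\partial\Omega\cap S(x,24R)$. The
squares of $\mathcal D_r$ cover $L_r$ up to a null set, so by Lemma
\ref{lma:layer} at least
\[
 \frac{rR}{(r/4)^2}=\frac{16R}{r}\ge160\,C
\]
of them meet $B(y,4R)$. All of these lie in $B(y,5R)\subset A_k(x)$, and
their side-length is $r/4>2^{-k}/(5120\,C)$.
\end{proof}

\end{document}
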